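\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}

\newcommand{\dfn}{\stackrel{\Delta}{=}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\bE}{\boldsymbol{E}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\hP}{\hat{P}}
\newcommand{\hH}{\hat{H}}
\newcommand{\Rw}{R_{\mathrm{w}}}
\newcommand{\Rs}{R_{\mathrm{s}}}
\newcommand{\Mw}{M_{\mathrm{w}}}
\newcommand{\Ms}{M_{\mathrm{s}}}
\newcommand{\PFR}{\bar{P}_{\mathrm{FR}}}
\newcommand{\PFA}{\bar{P}_{\mathrm{FA}}}
\newcommand{\Er}{E_{\mathrm{r}}^{\mathrm{FR}}}

\begin{document}
\title{A Short Proof of the False--Reject Exponent\\
of Biometric Authentication with Random Binning}
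\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Merhav found the exact random coding exponent of the false--reject probability
of a biometric authentication system that uses Slepian--Wolf binning and a
stochastic decoder with an arbitrary continuous metric. We give a short proof
of this theorem in its full generality. The weight of each competing source
vector is capped at the weight of the true one. The mean of the capped sum then
determines the false--reject probability within a factor of six at every block
length, by one application of the Cauchy--Schwarz inequality. Evaluating this
mean by types gives the exponent directly in its final form. We also give a
short proof of the accompanying false--accept bound.
\end{abstract}

\section*{I. Introduction}

In the authentication model of Ignatenko and Willems \cite{IW10}, which builds
on the secret key generation of Maurer \cite{Maurer93} and of Ahlswede and
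Csisz\'ar \cite{AC93}, a biometric measurement taken at enrollment is turned
into a secret key and a public helper message. A user is later admitted if the
key can be recovered from the helper message and a fresh measurement. A false
reject (FR) occurs when recovery fails for the genuine user. A false accept
(FA) occurs when an imposter guesses the key from the helper message alone.

Merhav \cite[Theorem 1]{M17bio} determined the exact exponent of the FR
probability, averaged over random binning, for every generalized stochastic
likelihood decoder. His proof uses type class enumeration. The error
probability is written as an integral of tail probabilities, and each of these
is reduced to the tail of a binomial enumerator. The large deviations of the
enumerator are then inserted regime by regime, the integral is evaluated, and
the resulting cases are merged into one formula.

The closest earlier work is that of Scarlett, Martinez and Guill\'en i
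F\`abregas \cite{SMF15}. They obtained the analogous channel coding exponent
for mismatched likelihood decoding, by deriving separate upper and lower bounds
that turn out to agree. Merhav \cite{M17gld} replaced these by the integral
argument just described and extended the result to general metrics and to
binning. The same approach is used in \cite[Appendix A]{TM20}, in
\cite[Chap.\ 4]{MW24} and, in 2026, in \cite{MY26}. For the matched metric one
can instead compare with the optimal decoder, since the two error probabilities
are within a factor of two \cite{LCV17}, but that comparison does not extend to
general metrics.

Our aim is to show that the theorem needs no tail estimates. We average over
the code first, using two moments of a single random variable, and only then
introduce types, to evaluate a deterministic sum.

The ingredients have precedents. Bounding a stochastic decoder by elementary
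convexity is the idea of Yassaee, Aref and Gohari \cite{YAG13}. Our upper bound
is a variant of \cite[Theorem 1]{SMF15}, with a capped metric ratio in place of
a power of the ratio; such a cap also appears in the expurgated bound of
\cite{M17gld}. Our lower bound is a weighted form of the second moment argument
of Chung and Erd\H{o}s \cite{CE52}. Its counterpart for deterministic decoders
is the familiar tightness of the truncated union bound
\cite[Lemma A.2]{Shulman03}. What we add is the observation that capping loses
only a constant factor and makes the second moment argument apply, so that one
expression serves for both directions.

Section II fixes notation and Section III describes the model. Section IV
states, discusses and proves the FR theorem. Section V, which is independent of
Section IV, proves the FA bound of \cite{M17bio}.

\section*{II. Notation Conventions}

Vectors of length $n$ are set in bold face, with capitals for random ones.
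Logarithms are natural, $\bE$ is expectation, $\calI\{\cdot\}$ is an indicator,
and $[u]_+=\max\{0,u\}$. We write $H_Q$ for entropies under a distribution $Q$
and $D(\cdot\|\cdot)$ for relative entropy. The joint type of $(\bx,\by)$ is
$\hP_{\bx\by}$, with a similar notation for triples, and $\hH_{\bx\by}(X|Y)$ is
its conditional entropy. The class of a type $Q$ is $\calT(Q)$, and
$\calT(\bx|\by)=\{\bx':\hP_{\bx'\by}=\hP_{\bx\by}\}$.

The relation $u\doteq v$ means that
$e^{-n\epsilon_n}v\le u\le e^{n\epsilon_n}v$, where $\epsilon_n\to0$ does not
depend on the vectors or types involved. It is therefore preserved by sums, by
maxima and by the operation $\min\{1,\cdot\}$.

The only results we quote are three basic facts about types
\cite[Chap.\ 2]{CK11}. There are at most $(n+1)^{|\calX||\calY|}$ joint types
on finite alphabets $\calX$ and $\calY$, and
\begin{equation}
\label{types}
|\calT(\bx|\by)|\doteq e^{n\hH_{\bx\by}(X|Y)},\qquad
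P_{XY}^n(\calT(Q))\doteq e^{-nD(Q\|P_{XY})}
\end{equation}
for every pair $(\bx,\by)$ and every joint type $Q$. Taking $|\calY|=1$ gives
the versions for single vectors.

\section*{III. Setup and Objectives}

The enrollment and authentication signals $(\bX,\bY)$ consist of $n$
independent copies of a pair with distribution $P_{XY}$ on a finite set
$\calX\times\calY$. We assume $|\calX|\ge2$, since otherwise no error can
occur. There are $\Ms\ge2$ keys and $\Mw$ helper messages, where
$\Ms\doteq e^{n\Rs}$, $\Mw\doteq e^{n\Rw}$ and $\Rs,\Rw\ge0$.

The encoder gives each $\bx\in\calX^n$ a helper message $f(\bx)$ and a key
$g(\bx)$. These labels are drawn uniformly, independently of one another and of
$(\bX,\bY)$. Given $\by$ and the helper message $\bw$, the decoder outputs the
key $\bs$ with probability
\begin{equation}
\label{gld}
\tilde{P}(\bs|\by,\bw)=
\frac{\sum_{\bx'}e^{na(\hP_{\bx'\by})}\,\calI\{f(\bx')=\bw,\ g(\bx')=\bs\}}
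{\sum_{\bx'}e^{na(\hP_{\bx'\by})}\,\calI\{f(\bx')=\bw\}}.
\end{equation}
The metric $a$ is any continuous real--valued function of a distribution on
$\calX\times\calY$.

Let $\PFR$ be the probability that this decoder, fed by $\bY$ and $f(\bX)$,
does not output $g(\bX)$. Let $\PFA$ be the probability that an imposter, who
knows the encoder and picks the most likely key given $f(\bX)$, is correct.
Both probabilities are averaged over $(f,g)$. Our main objective is the exact
exponent of $\PFR$, and our secondary one is an upper bound on $\PFA$. The
expurgated bound and the leakage discussion of \cite{M17bio} are not treated
here.

\section*{IV. False--Reject Error Analysis}

Let $X_0$ represent the true source letter and $X$ a competing one, and define
\begin{align}
E(\Rw,Q_{X_0Y})&\dfn\min_{Q_{X|Y}}
\bigl[\Rw-H_Q(X|Y)+[a(Q_{X_0Y})-a(Q_{XY})]_+\bigr]_+,\label{inner}\\
\Er(\Rw)&\dfn\min_{Q_{X_0Y}}
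\bigl\{D(Q_{X_0Y}\|P_{XY})+E(\Rw,Q_{X_0Y})\bigr\},\label{outer}
\end{align}
where $Q_{XY}$ is formed from $Q_{X|Y}$ and the $Y$--marginal of $Q_{X_0Y}$.

\begin{theorem}[Merhav {\cite[Theorem 1]{M17bio}}]
\label{fr}
In the model of Section III,
\[
\lim_{n\to\infty}\left[-\frac{\ln\PFR}{n}\right]=\Er(\Rw).
\]
\end{theorem}

We make three comments ahead of the proof.

\medskip\noindent
1. The proof rests on an estimate that holds for every $n$. Let $\PFR(\bx,\by)$
be the average FR probability given $(\bX,\bY)=(\bx,\by)$, and put
\begin{equation}
\label{mu}
\mu(\bx,\by)\dfn\frac{1}{\Mw}\sum_{\bx'\ne\bx}
\exp\bigl\{-n[a(\hP_{\bx\by})-a(\hP_{\bx'\by})]_+\bigr\}.
\end{equation}
We will show that
\begin{equation}
\label{key}
\tfrac16\min\{1,\mu(\bx,\by)\}\le\PFR(\bx,\by)\le\min\{1,\mu(\bx,\by)\}.
\end{equation}
This explains the shape of (\ref{inner}). The inner $[\cdot]_+$ caps the
contribution of one competitor, and the outer $[\cdot]_+$ caps their total. It
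also shows that the key rate affects $\PFR$ by at most a constant factor.

\medskip\noindent
2. The only property of $f$ that we use is that, for fixed $\bx$, the events
$\{f(\bx')=f(\bx)\}$, $\bx'\ne\bx$, are pairwise independent with probability
$1/\Mw$. Hence the theorem also holds when $f$ applies a uniformly random
binary matrix to a fixed one--to--one binary representation of $\bx$, because
two distinct nonzero vectors over $\mathrm{GF}(2)$ are linearly independent.

\medskip\noindent
3. Zeros in $P_{XY}$ are allowed. One may also allow the metrics
$a(Q)=\beta\sum_{x,y}Q(x,y)\ln P'(x|y)$, $\beta>0$, with $P'$ vanishing at some
points outside the support of $P_{XY}$. Competitors of weight zero then drop
out of all sums, and one adds the condition $P'(x|y)>0$ to the definition of
$\Omega$ below. If $\Omega$ still contains a letter with $x\ne x_0$, the proof
applies as written. If it does not, no competitor remains and $\PFR=0$.

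\medskip\noindent
{\it Proof of Theorem \ref{fr}.}

\smallskip\noindent
{\it Step 1: averaging over the code.}
Fix $(\bx,\by)$. For $\bx'\ne\bx$, let
\[
r_{\bx'}=e^{n[a(\hP_{\bx'\by})-a(\hP_{\bx\by})]},\qquad
B_{\bx'}=\calI\{f(\bx')=f(\bx)\},
\]
and form the total relative weight of the competitors and its capped version,
\[
Z=\sum_{\bx'\ne\bx}r_{\bx'}B_{\bx'},\qquad
T=\sum_{\bx'\ne\bx}\min\{1,r_{\bx'}\}B_{\bx'}.
\]
Rule (\ref{gld}) amounts to drawing a vector $\bx'$ with $f(\bx')=f(\bx)$, with
probability proportional to $e^{na(\hP_{\bx'\by})}$, and announcing its key.
Given $f$, the drawn vector differs from $\bx$ with probability $Z/(1+Z)$. The
draw does not involve $g$, so a wrong vector has a wrong key with probability
$1-1/\Ms$. Thus
\begin{equation}
\label{exact}
\PFR(\bx,\by)=\Bigl(1-\frac{1}{\Ms}\Bigr)\,\bE\Bigl\{\frac{Z}{1+Z}\Bigr\}.
\end{equation}
Since $T\le Z$, and since either $T=Z$ or $T\ge1$,
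\begin{equation}
\label{sandwich}
\frac{T}{1+T}\le\frac{Z}{1+Z}\le\min\{1,T\}.
\end{equation}
The mean of $T$ is $\mu=\mu(\bx,\by)$, so the upper bound in (\ref{key})
follows. The terms of $T$ are pairwise independent and lie in $[0,1]$, so
$\bE\{T^2\}\le\mu+\mu^2$. By the Cauchy--Schwarz inequality,
\begin{equation}
\label{cs}
\bE\Bigl\{\frac{T}{1+T}\Bigr\}\ge\frac{(\bE\{T\})^2}{\bE\{T(1+T)\}}
\ge\frac{\mu}{2+\mu}\ge\frac13\min\{1,\mu\}.
\end{equation}
As $1-1/\Ms\ge1/2$, this gives the lower bound in (\ref{key}).

\smallskip\noindent
{\it Step 2: counting types.}
Group the terms of (\ref{mu}) by the classes $\calT(\bx'|\by)$. There are
polynomially many classes, and a class containing some $\bx'\ne\bx$ keeps at
least half of its members when $\bx$ is removed. By (\ref{types}),
\[
\mu(\bx,\by)\doteq\max_{\bx'\ne\bx}
\exp\Bigl\{-n\Bigl(\Rw-\hH_{\bx'\by}(X|Y)
+[a(\hP_{\bx\by})-a(\hP_{\bx'\by})]_+\Bigr)\Bigr\}.
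\]
Both sides depend on $(\bx,\by)$ only through its joint type. Insert this in
(\ref{key}), use $\min\{1,e^{-nu}\}=e^{-n[u]_+}$, and average over the joint
types by (\ref{types}). The result is
\begin{equation}
\label{triple}
\PFR\doteq\max_{(\bx,\bx',\by):\ \bx'\ne\bx}e^{-nF(\hP_{\bx\bx'\by})},
\end{equation}
where, for a distribution $Q$ of $(X_0,X,Y)$,
\[
F(Q)=D(Q_{X_0Y}\|P_{XY})
+\bigl[\Rw-H_Q(X|Y)+[a(Q_{X_0Y})-a(Q_{XY})]_+\bigr]_+.
\]

Let $\Omega=\{(x_0,x,y):P_{XY}(x_0,y)>0\}$. The function $F$ is continuous on
the compact set of distributions supported on $\Omega$, and infinite elsewhere.
Its minimum is $\Er(\Rw)$, because every pair $(Q_{X_0Y},Q_{X|Y})$ arises from
some $Q$, namely their product. So the right side of (\ref{triple}) is at most
$e^{-n\Er(\Rw)}$.

Conversely, take triples $(\bx,\bx',\by)\in\Omega^n$ whose types converge to a
minimizer of $F$. Overwrite the first coordinate of each with a letter
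$(x_0,x,y)\in\Omega$ having $x\ne x_0$, which exists as $|\calX|\ge2$. This
ensures $\bx'\ne\bx$ and does not change the limit of the types. By continuity,
$F(\hP_{\bx\bx'\by})\to\Er(\Rw)$ along these triples, and the theorem follows
from (\ref{triple}). \hfill$\Box$

\section*{V. False--Accept Error Analysis}

The FA bound also follows quickly when the average over the code is bounded
before any exponents are taken. Define
\[
E_{\mathrm{FA}}(\Rw,\Rs)\dfn\min_{Q_X}
\bigl\{D(Q_X\|P_X)+\min\{\Rs,[H_Q(X)-\Rw]_+\}\bigr\}.
\]

\begin{theorem}[Merhav {\cite[Theorem 3]{M17bio}}]
\label{fa}
In the model of Section III,
\[
\PFA\le\exp\{-nE_{\mathrm{FA}}(\Rw,\Rs)+o(n)\}.
\]
\end{theorem}

The proof uses the standard device of bounding an expected maximum through
exponential moments (see, e.g., \cite[Sect.\ 2.5]{BLM13}).

\medskip\noindent
{\it Proof of Theorem \ref{fa}.}
For a type $Q$ on $\calX$, let $N_Q(\bw,\bs)$ count the vectors of $\calT(Q)$
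with labels $(\bw,\bs)$. A maximum of sums is at most the sum of the maxima, so
\[
\PFA=\bE\sum_{\bw}\max_{\bs}\sum_Q\frac{P_X^n(\calT(Q))}{|\calT(Q)|}N_Q(\bw,\bs)
\le\sum_Q\frac{P_X^n(\calT(Q))}{|\calT(Q)|}\sum_{\bw}\bE\max_{\bs}N_Q(\bw,\bs).
\]
The last sum over $\bw$ is at most $|\calT(Q)|$. Also, $N_Q(\bw,\bs)$ is
binomial with $|\calT(Q)|$ trials and success probability $1/(\Mw\Ms)$. By
Jensen's inequality and $\ln(1+u)\le u$,
\[
\bE\max_{\bs}N_Q(\bw,\bs)\le\ln\sum_{\bs}\bE\,e^{N_Q(\bw,\bs)}
\le\ln\Ms+\frac{(e-1)|\calT(Q)|}{\Mw\Ms}.
\]
Therefore
\[
\PFA\le\sum_QP_X^n(\calT(Q))\,
\min\Bigl\{1,\ \frac{\Mw\ln\Ms}{|\calT(Q)|}+\frac{e-1}{\Ms}\Bigr\}.
\]
Since $\ln\Ms\doteq1$, the minimum has exponent
$[\min\{H_Q(X)-\Rw,\Rs\}]_+=\min\{\Rs,[H_Q(X)-\Rw]_+\}$. Summing over the
polynomially many types by (\ref{types}) gives the claim. \hfill$\Box$

\end{document}
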